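\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bM}{{\bf M}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{PENDULUM-LIKE MOTIONS OF A HEAVY RIGID BODY:\\ CHAOS WITHOUT A SMALL PARAMETER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a heavy asymmetric body whose center of gravity lies on the axis of greatest inertia and whose moments of inertia differ by a factor less than four. The area constant is zero, and gravity is not assumed to be weak. At every energy above the maximum of the potential, the two pendulum rotations about the intermediate axis are shown to be hyperbolic and joined by heteroclinic orbits. Their separatrices split, and the flow has a horseshoe, at all such energies outside a discrete set. In the fixed space, the angular momentum can then make any prescribed sequence of left and right turns about the vertical.
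\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In its principal axes, a heavy body with a fixed point obeys the Euler--Poisson equations
\begin{equation}\label{eq}
\dot\bM=\bM\times\bo+\mu\,\bg\times{\bf r},\qquad \dot\bg=\bg\times\bo,\qquad \omega_i=a_iM_i,\quad a_i=A_i^{-1}.
\end{equation}
Here $\bM$ and $\bo$ are the angular momentum and velocity, and $A_i$ are the moments of inertia. The unit vectors $\bg$ and $\bf r$ point upward and towards the center of gravity, and $\mu>0$ is the maximum of the potential energy. We work on the levels
$$
\Sigma_h=\{\mathcal H=h,\ \ \bM\cdot\bg=0,\ \ |\bg|=1\},\qquad \mathcal H=\tfrac12\bM\cdot\bo+\mu\,{\bf r}\cdot\bg,\qquad h>\mu .
$$
If $r_3=0$, the level $\Sigma_h$ contains two pendulum rotations $M_1=M_2=\gamma_3=0$. We call them $T_1$ (with $M_3>0$) and $T_2$ (with $M_3<0$). The orbits tending to $T_j$ as $t\to\pm\infty$ form the surfaces $S_j^\pm$.

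Gashenenko~\cite{Gash} considered bodies with $A_1>A_3>A_2$, $r_3=0$. He showed that for sufficiently small $\mu/h$ these surfaces split and intersect transversally, and he found the first-order precession of $\bM$ along them. This complements the work of Kozlov~\cite{Koz}, Ziglin~\cite{Zig80} and Dovbysh~\cite{Dov} on perturbations of the Euler case. Hyperbolicity and infinitely many heteroclinic orbits are listed in~\cite[Sec.~V]{Gash} among the properties of all levels $h>\mu$, but the argument there covers only $h\gg\mu$. At the other end of the range, Bolotin~\cite{Bol} obtained chaotic motions of certain bodies by a variational study of orbits asymptotic to the upper equilibrium, whose energy is $\mu$. The non-integrability theorems of~\cite{Zig80,Zig97,MP} exclude global integrals, and do not give chaos on a prescribed level of intermediate energy.

Our objective is to treat the whole range $h>\mu$. We impose the conditions
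\begin{equation}\label{cond}
A_1>A_3>A_2,\qquad A_1<4A_2,\qquad {\bf r}=(1,0,0).
\end{equation}
The inequality $A_1<4A_2$ keeps seven eighths of the triangle of physically possible ratios $(A_2/A_1,A_3/A_1)$.

\begin{theorem}
Let \eqref{cond} hold. There is a set $E\subset(\mu,\infty)$, with finitely many points in each half-line $[\mu+\delta,\infty)$, $\delta>0$, such that the following statements are true.
\begin{enumerate}
\item[(i)] For every $h>\mu$ the orbits $T_1,T_2$ are hyperbolic. In each direction they are joined by two heteroclinic orbits along which $\bM$ turns monotonically about the vertical, through the angles $\Delta$ and $-\Delta$, where $\Delta=\Delta(h)>0$.
\item[(ii)] For every $h>\mu$ outside $E$, the surface $S_1^-$ meets $S_2^+$, and $S_2^-$ meets $S_1^+$, transversally along infinitely many orbits. The flow on $\Sigma_h$ has a Smale horseshoe and positive topological entropy. It has no nonconstant real-analytic integral.
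\item[(iii)] For each $\delta>0$, every body whose parameters $(A_1,A_2,A_3,{\bf r})$ are close enough to the given ones has a horseshoe on all but finitely many levels $\Sigma_h$ with $h\ge\mu+\delta$.
\item[(iv)] Let $h>\mu$ lie outside $E$, let $\delta>0$, and let $z_i=\pm1$, $i\in\mathbb Z$, be any sequence. There is a motion which passes alternately from a neighborhood of $T_1$ to one of $T_2$ and back, and whose angular momentum turns at the $i$th passage through an angle within $\delta$ of $z_i\Delta$.
\end{enumerate}
\end{theorem}

We do not know whether $E$ is empty. Some restriction on the body is necessary: statement (i) is false for part of the class considered in~\cite{Gash} (Section~\ref{pend}).

The proof rests on two observations. In Andoyer--Deprit variables attached to the axis of \emph{least} inertia, the Hamiltonian $|\bM|(\mathcal H-h)$ is convex in the momenta. Moreover, an invariant torus of the Goryachev--Chaplygin top lies in $\{\mathcal H\le h\}$ and touches $\Sigma_h$ exactly along $T_1\cup T_2$. Together these facts give heteroclinic orbits of least action, with bounds that allow us to continue the splitting analytically in $h$.

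\section{Canonical variables and a convex Hamiltonian}\label{sec2}

We use the Andoyer--Deprit variables~\cite{Dep,Koz} of the frame $({\bf e}_1,{\bf e}_3,-{\bf e}_2)$, with the angle $g$ shifted by $\pi/2$. With $\rho=\sqrt{G^2-L^2}$, they are given at zero area constant by
\begin{equation}\label{AD}
\begin{split}
&M_1=\rho\sin l,\qquad M_2=-L,\qquad M_3=\rho\cos l,\\
&\gamma_1=\cos l\cos g-\frac LG\sin l\sin g,\quad \gamma_2=-\frac\rho G\sin g,\quad \gamma_3=-\sin l\cos g-\frac LG\cos l\sin g .
\end{split}
\end{equation}
The momenta $p=(L,G)$ are conjugate to the angles $x=(l,g)$. These variables cover all of $\Sigma_h$ except two circles $M_1=M_3=0$. The circles are themselves orbits of \eqref{eq}, so their complement $\Sigma_h^0$ is invariant. Unlike the variables of~\cite{Gash}, ours are regular on $T_1$ and $T_2$.

Introduce a new time $s$ by $dt=G\,ds$, and denote $d/ds$ by a prime. The motion on $\Sigma_h^0$ is then governed by the Hamiltonian $K=G(\mathcal H-h)$ on its zero level:
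\begin{equation}\label{K}
\begin{split}
&K=Q(l,p)-G\,(h-\mu\cos l\cos g)-\mu L\sin l\sin g,\\
&Q=\tfrac12G\left[fG^2+(a_2-f)L^2\right],\qquad f=a_1\sin^2l+a_3\cos^2l .
\end{split}
\end{equation}
The system has two symmetries,
$$
\sigma_1:(l,L)\mapsto(-l,-L),\qquad \sigma_2:(l,g)\mapsto(l+\pi,g+\pi).
$$
Both change the sign of $M_1$. The first preserves $T_1$ and $T_2$, and the second interchanges them.

By \eqref{cond} we have $a_1\le f\le a_3<a_2<4a_1$. Therefore, for $|L|\le G$ and $G>0$,
$$
Q_{GG}=3fG>0,\qquad \det Q_{pp}=(a_2-f)\left[3fG^2-(a_2-f)L^2\right]\ge(a_2-f)(4f-a_2)G^2>0 .
$$
Thus $K$ is strictly convex in $p$ in the physical sector. We extend it convexly to all $p$.

Fix a compact interval $J\subset(\mu,\infty)$. Choose $G_\pm>0$ so that $G_-^2<2A_2(h-\mu)$ and $G_+^2>2A_1(h+\mu)$ for $h\in J$. The momenta on $\Sigma_h$ lie in the trapezoid $\Pi=\{|L|\le G,\ G_-\le G\le G_+\}$. Take the following data, symmetric under $L\mapsto-L$:
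\begin{itemize}
\item a cut-off function $\chi(p)$, equal to $1$ near $\Pi$, on whose compact support $Q_{pp}>0$ for all $l$;
\item finitely many discs $|p-p_j|\le R_j$, whose intersection contains $\Pi$ in its interior and lies in the interior of $\{\chi=1\}$;
\item a smooth convex function $\beta$ which is zero on $(-\infty,0]$, has positive derivative on $(0,\infty)$, and is linear on $[1,\infty)$.
\end{itemize}
The sum $\sum_j\beta(|p-p_j|^2-R_j^2)$ is convex. It vanishes on the intersection of the discs and has a positive definite Hessian outside it. Hence, for large $C$, the Hessian in $p$ of
$$
\widetilde Q=\chi Q+C\sum\nolimits_j\beta\left(|p-p_j|^2-R_j^2\right)
$$
is bounded above and below by positive constants. Replacing $Q$ by $\widetilde Q$ in \eqref{K}, we obtain a Hamiltonian $\widetilde K$ with the same symmetries. It equals $K$ for $p$ near $\Pi$. Since $\Sigma_h^0$ is invariant, an orbit of $\widetilde K$ with one point in $\Sigma_h^0$ is a motion of the body for all time.

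\section{Particular solutions}\label{sec3}

\subsection{The Euler separatrix}
For $\mu=0$ the modulus $G=\sqrt{2A_3h}$ is constant on the separatrices. Define $\alpha\in(0,\pi/2)$, $\lambda$ and $\Omega$ by
$$
\sin^2\alpha=\frac{a_2-a_3}{a_2-a_1},\qquad \lambda=G\sqrt{(a_2-a_3)(a_3-a_1)},\qquad \Omega=a_3G .
$$
The separatrix that leads from $T_1$ to $T_2$ with $M_1>0$ is filled by the solutions
\begin{equation}\label{euler}
\begin{split}
&\bM=G\,(\sin\alpha\sech\lambda t,\ -\cos\alpha\sech\lambda t,\ -\tanh\lambda t),\qquad \psi=\psi_0-\Omega t,\\
&\bg=(\cos\alpha,\ \sin\alpha,\ 0)\cos\psi+(\sin\alpha\tanh\lambda t,\ -\cos\alpha\tanh\lambda t,\ \sech\lambda t)\sin\psi .
\end{split}
\end{equation}

\subsection{Stability of the physical pendulum}\label{pend}
Put $P(\varphi)=\sqrt{2A_3(h-\mu\cos\varphi)}$. In the variables \eqref{AD} the pendulum rotations are
$$
T_1:\ \ l=0,\ L=0,\ G=P(g);\qquad\qquad T_2:\ \ l=\pi,\ L=0,\ G=P(g+\pi).
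$$
By symmetry it suffices to study $T_1$. Along it $m=M_3>0$, $\dot m=-\mu\gamma_2$ and $\dot\gamma_2=-a_3m\gamma_1$. The normal variations $M_1,M_2,\gamma_3$ satisfy
$$
\dot M_1=-(a_2-a_3)mM_2,\qquad \dot M_2=-(a_3-a_1)mM_1+\mu\gamma_3,\qquad m\gamma_3=-\gamma_1M_1-\gamma_2M_2 .
$$
The form of the Goryachev--Chaplygin integral suggests the variable $Y=\mu\gamma_2M_1-a_3m^2M_2$. Differentiating it, we find
$$
\dot Y=a_3(a_3-a_1)m^3M_1+(4a_3-a_2)\mu\gamma_2mM_2 .
$$
Eliminate $M_2$, and set $k=A_3/A_2$, $u=m^{1-k}M_1$, $v=m^{k-4}Y$. The system becomes
\begin{equation}\label{var}
\dot u=q_1v,\quad \dot v=q_2u,\qquad q_1=(k-1)m^{4-2k},\quad q_2=m^{2k-6}\left[a_3(a_3-a_1)m^4+(4-k)\mu^2\gamma_2^2\right].
\end{equation}
Under \eqref{cond} we have $1<k<4$, so $q_1,q_2>0$. The monodromy matrix, from any initial time, thus has positive entries and determinant $1$. Its eigenvalues are $\Lambda>1$ and $\Lambda^{-1}$, and neither eigenvector has $u=0$.

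Hence \emph{$T_1$ and $T_2$ are hyperbolic for all $h>\mu$, and near $T_j$ the surfaces $S_j^\pm$ are graphs over the $(l,g)$-plane}. We also get a bound for $\Lambda$. On the growing Floquet solution $uv>0$ and $d(uv)/dt\ge2\sqrt{q_1q_2}\,uv$. Since $\oint m\,dt=2\pi A_3$,
$$
\ln\Lambda\ge2\pi A_3\sqrt{(a_2-a_3)(a_3-a_1)} .
$$
The right-hand side is the value of $\ln\Lambda$ in the Euler case.

Formula \eqref{var} holds for arbitrary moments of inertia, and it shows why \eqref{cond} is needed. Let $A_1=A_3$, and let $k>4$ or $1/2<k<1$. Then $q_1\ne0$, $q_1q_2\le0$, $q_2\not\equiv0$, and $\oint|q_1|\,dt\oint|q_2|\,dt=O(\mu^2/h^2)$. When this product is less than $4$, Lyapunov's criterion for Hill's equation gives nonreal multipliers. They stay nonreal when $A_1$ is changed slightly.

Increasing $A_1$ in the case $k>4$ shows that the constant $4$ in \eqref{cond} cannot be enlarged. Decreasing $A_1$ in the case $k<1$ gives asymmetric bodies, with the center of gravity on the axis of least inertia, whose rotation about the intermediate axis is elliptic at some $h>\mu$. The stability of pendulum motions of symmetric bodies was studied by Bardin and Savin~\cite{BS12}, who also proved the instability of the rotations in the Hess case~\cite{BS24}.

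\subsection{The Goryachev--Chaplygin torus}
Let $K_*$ be the function \eqref{K} for the inverse moments $(a_3,4a_3,a_3)$. This is the Goryachev--Chaplygin top, which is known to separate in Andoyer--Deprit variables~\cite{Koz}:
$$
K_*=\frac12\sum_\pm(G\pm L)\left[\frac{a_3}2(G\pm L)^2-h+\mu\cos(g\pm l)\right].
$$
Define $p_*(x)=(L_*,G_*)\in\Pi$ by $G_*\pm L_*=P(g\pm l)$. Then $K_*(x,p_*)=0$, and the form
$$
p_*\cdot dx=\tfrac12P(g+l)\,d(g+l)+\tfrac12P(g-l)\,d(g-l)
$$
is closed. The torus $p=p_*(x)$ contains $T_1$ and $T_2$. For our own body, subtracting $K_*$ from $K$ gives
\begin{equation}\label{sub}
K(x,p_*)=-\tfrac12G_*\left[(a_3-a_1)P(g+l)P(g-l)\sin^2l+(4a_3-a_2)L_*^2\right].
\end{equation}
This is negative whenever $\sin l\neq0$.

\subsection{Heteroclinic solutions of least action}
We now follow the classical construction of minimal heteroclinic geodesics, due to Morse~\cite{Mor} and Hedlund~\cite{Hed}. In the language of weak KAM theory, \eqref{sub} supplies an explicit critical subsolution. Constants in this subsection are uniform in $h\in J$.

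Regard $l$ as a real variable and put
$$
\cL(x,x')=\max_p\left[(p-p_*(x))\cdot x'-\widetilde K(x,p)\right].
$$
Since $p_*\cdot dx$ is closed, the extremals of $\cL$ are the projections of the orbits of $\widetilde K$. Along orbits in $\Sigma_h^0$ we have $\cL\,ds=(p-p_*)\cdot dx$.

Taking $p=p_*$ in the maximum gives $\cL\ge-K(x,p_*)$, with equality only for $x'=K_p(x,p_*)$. By \eqref{sub}, $\cL\ge0$, and $\cL$ vanishes exactly on the velocities of $T_1$ and $T_2$. Also, for some $\kappa,C>0$,
\begin{equation}\label{est}
\cL\ge\kappa\sin^2l,\qquad \cL\ge\kappa|x'|^2-C,\qquad \cL\ge\kappa|l'|\sin^2l .
\end{equation}
The third inequality follows from the second when $|l'|$ is large, and from the first otherwise.

Call a locally absolutely continuous curve $x(s)$, $s\in\mathbb R$, \emph{admissible} if $l(-\infty)=0$ and $l(+\infty)=\pi$. Let $\cA(x)=\int\cL\,ds$, and let $\cA_h$ be the infimum of $\cA$ over admissible curves. Reflections in the lines $l\in\pi\mathbb Z$ preserve $\cL$, so we may fold any curve into the strip $0\le l\le\pi$ without changing its action.

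A point $(l_0,g_0)$ of the strip can be reached from $T_1$ with action at most $Cl_0$. Indeed, let $g$ move as on $T_1$, and let $l$ grow linearly from $0$ to $l_0$ during the last unit of time. In the same way the point can be joined to $T_2$ with action at most $C(\pi-l_0)$. In particular $\cA_h\le C\pi$.

\begin{lemma}\label{tail}
For $0<\delta<\delta_0<\pi/2$ there are $N,b>0$ with the following property. Let an admissible curve in the strip satisfy $\delta_0\le l(0)\le\pi-\delta_0$ and $\cA(x)\le\cA_h+b$. Then $l\le\delta$ for $s\le-N$, $l\ge\pi-\delta$ for $s\ge N$, and the action outside $[-N,N]$ is at most $\delta$.
\end{lemma}
\begin{proof}
Suppose $l(s_0)\le b$. Replacing the part $s\le s_0$ by the connection just described shows that this part has action at most $(C+1)b$. Choose $b$ so small that this number is less than both $\delta/2$ and $\kappa\int_0^\delta\sin^2l\,dl$. By \eqref{est}, $l\le\delta$ on $(-\infty,s_0]$, and so $s_0<0$. Similarly, if $l(s_1)\ge\pi-b$, then $l\ge\pi-\delta$ on $[s_1,\infty)$, the action there is at most $\delta/2$, and $s_1>0$.

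The total time spent in $b\le l\le\pi-b$ is at most $(C\pi+b)/(\kappa\sin^2b)$. If $N$ exceeds this number, there are moments $s_0\in[-N,0]$ and $s_1\in[0,N]$ as above.
\end{proof}

\begin{lemma}\label{exist}
The infimum $\cA_h$ is attained. Every minimizer is the projection of an orbit in $\Sigma_h^0$ which goes from $T_1$ to $T_2$ and satisfies $0<l<\pi$.
\end{lemma}
\begin{proof}
Take a minimizing sequence in the strip, with $l(0)=\pi/2$. By \eqref{est} a subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly. The limit is admissible by Lemma~\ref{tail}, and it is a minimizer by lower semicontinuity.

Consider any minimizer in the strip. By Tonelli's regularity theorem~\cite{BGH} it is the projection of an orbit of $\widetilde K$. Its momentum is bounded because $\widetilde K$ is conserved. Thus $\cL$ is uniformly continuous and integrable along it, and tends to zero as $s\to\pm\infty$. So the phase point tends to $T_1$ in the past and to $T_2$ in the future. It follows that $\widetilde K=0$ on the orbit, that the orbit has points in $\Sigma_h^0$, and hence that it lies there.

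If $l$ equals $0$ or $\pi$ at some moment, then $0=l'=(a_2-a_3)GL$ at that moment. The point then belongs to $T_1$ or $T_2$, which is impossible. Finally, an arbitrary minimizer folds to one in the strip. So it never meets the lines $l\in\pi\mathbb Z$, and it lies in the strip itself.
\end{proof}

We call these orbits \emph{minimal}. They are the orbits from $T_1$ to $T_2$ in $0<l<\pi$ with the least value of $\int(p-p_*)\cdot dx$. Hence they do not depend on $J$ or on the extension $\widetilde K$.

\begin{lemma}\label{comp}
Fix $\delta_0\in(0,\pi/2)$. Consider the pairs $(w,h)$, $h\in J$, such that $w\in\Sigma_h$ lies on a minimal orbit and has $\delta_0\le l\le\pi-\delta_0$. These pairs form a compact set. There is one $N$ such that the orbit of every such $w$ lies on the local unstable manifold of $T_1$ for $s\le-N$, and on the local stable manifold of $T_2$ for $s\ge N$.
\end{lemma}
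\begin{proof}
The momenta belong to $\Pi$, so any sequence $(w_n,h_n)$ has a convergent subsequence. Let $(w,h)$ be its limit. The orbits of $w_n$ converge locally uniformly to the $\widetilde K$-orbit of $w$. This orbit is admissible by Lemma~\ref{tail}, and its action is at most $\liminf\cA_{h_n}$.

On the other hand, $\limsup\cA_{h_n}\le\cA_h$. Indeed, $\cA_h$ is approximated by curves that follow $T_1$ and $T_2$ outside a compact interval, and their tails can be replaced at no cost by the pendulum motions of the level $h_n$. So the limit orbit is minimal.

By Lemma~\ref{tail} the action of the tails is uniformly small, while $d\cL/ds$ is uniformly bounded. Hence $\cL$ is uniformly small for large $|s|$, and the tails stay in prescribed neighborhoods of $T_1$ and $T_2$. A half-orbit that stays near a hyperbolic orbit lies on the corresponding local manifold.
\end{proof}

\section{Melnikov's integral and continuation in the energy}\label{sec4}

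Let $W$ be the half of $S_1^-$ that leaves $T_1$ with $l>0$. Its orbits form a circle, which contains all the minimal orbits. We use the standard facts that $S_j^\pm$ are analytic Lagrangian surfaces, and that their compact pieces depend analytically on parameters.

\subsection{Large energies}
Scaling $\bM$ by $\sqrt h$ and $t$ by $1/\sqrt h$ replaces $(h,\mu)$ by $(1,\varepsilon)$, where $\varepsilon=\mu/h$. The function $F=(a_2-a_3)M_2^2-(a_3-a_1)M_1^2$ vanishes on $T_1$ and $T_2$, and \eqref{eq} gives
$$
\dot F=2\varepsilon(a_2-a_3)M_2\gamma_3 .
$$
On the section $M_3=0$ near the separatrix \eqref{euler}, the pair $(\psi_0,F)$ is a system of coordinates. Integrate $\dot F$ along $W$ and along $S_2^+$. The values of $F$ on their traces differ by $2\varepsilon(a_2-a_3)I_M(\psi_0)+O(\varepsilon^2)$ in the $C^1$ norm, where Melnikov's integral~\cite{Mel} is
$$
I_M=\int_{-\infty}^\infty M_2\gamma_3\,dt=-G\cos\alpha\int_{-\infty}^\infty\frac{\sin(\psi_0-\Omega t)}{\cosh^2\lambda t}\,dt
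=-\frac{\pi\Omega G\cos\alpha}{\lambda^2\sinh(\pi\Omega/2\lambda)}\,\sin\psi_0 .
$$
Its zeros are simple. Thus $W$ contains a transversal heteroclinic orbit for all large $h$. This is the known result of~\cite{Koz,Zig80,Gash}, and it is the only perturbative input that we need.

\subsection{The splitting function at an arbitrary energy}\label{split}
For $w\in S_1^-$ let $U^-(w)$ be the action of the past half-orbit of $w$. For $w\in S_2^+$ let $U^+(w)$ be the action of its future half-orbit. The form $(p-p_*)\cdot dx$ is closed on these Lagrangian surfaces and vanishes at the points of $T_1$ and $T_2$. Transporting a path by the flow towards the periodic orbit, we obtain $dU^\mp=\pm(p-p_*)\cdot dx$.

Consider a minimal orbit. The flow carries pieces of the two local manifolds along it, which gives a sheet of $S_1^-$ and a sheet of $S_2^+$ through the orbit. For each sheet, the Jacobian of the projection to the $x$-plane is analytic along the orbit. By Section~\ref{pend} it is nonzero near one end. So at some point $w_0=(x_0,p_0)$ of the orbit both sheets are graphs, $p=p^-(x)$ and $p=p^+(x)$.

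The velocity at $w_0$ is nonzero, because $(p-p_*)\cdot x'=\cL>0$. Draw a segment $x(\tau)$ through $x(0)=x_0$ transversal to this velocity, and put
$$
D(\tau)=(U^-+U^+)(x(\tau)),\qquad \frac{dD}{d\tau}=(p^--p^+)\cdot\frac{dx}{d\tau}.
$$
The points of $\Sigma_h$ near $w_0$ that lie over the segment form a section of the flow, with coordinates $\tau$ and $p\cdot dx/d\tau$. Thus $dD/d\tau$ is the distance between the traces of the two sheets on this section.

The number $D(\tau)$ is the action of an admissible broken curve, so $D(\tau)\ge\cA_h=D(0)$. If equality holds, the broken curve is a minimal orbit, by Lemma~\ref{exist}. Conversely, by Lemma~\ref{comp}, every nearby minimal orbit of $W$ lies on both sheets and gives such an equality. Since $D$ is analytic, there are only two possibilities:
\begin{itemize}
\item[(a)] $dD/d\tau$ has a zero of odd order at $\tau=0$. The traces cross, and the minimal orbit is isolated.
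\item[(b)] $D$ is constant. The sheets coincide, and all neighboring orbits of $W$ are minimal.
\end{itemize}
By Lemma~\ref{comp} the minimal orbits form a compact subset of a circle, and each of its points is either isolated or interior. Such a subset is either finite or the whole circle. We define
$$
E=\{h>\mu:\ \text{all orbits of $W$ are minimal}\}.
$$
For $h\in E$ case (b) holds along every orbit of $W$, so the separatrix is doubled. For $h\notin E$ case (a) holds along every minimal orbit.

\subsection{The exceptional energies are isolated}
The set $E$ is bounded, since a transversal heteroclinic orbit in $W$ excludes $h\in E$. Suppose that distinct points $h_n\in E$ converge to $h_*>\mu$, and let $J$ be a neighborhood of $h_*$.

Every point of the local part of $W$ on the level $h_*$ is a limit of such points on the levels $h_n$. These lie on minimal orbits, so $h_*\in E$ by Lemma~\ref{comp}.

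Take any minimal orbit of the level $h_*$. Its two sheets continue to neighboring levels and define an analytic function $D(\tau,h)$ near $(0,h_*)$. On the level $h_n$ all orbits of the unstable sheet are minimal. By the uniform bound $N$ of Lemma~\ref{comp}, those with small $\tau$ lie on the stable sheet. Hence $\partial_\tau D(\tau,h_n)=0$ on a fixed interval of $\tau$ for all large $n$. Therefore $\partial_\tau D$ vanishes identically near $(0,h_*)$.

We claim that $E$ contains a neighborhood of $h_*$. Otherwise take $\bar h_n\to h_*$ with $\bar h_n\notin E$, and a minimal orbit on each of these levels. By Lemma~\ref{comp}, a subsequence converges to a minimal orbit of the level $h_*$, and its terms eventually lie on the continued sheets of that orbit. These sheets coincide, as we have just seen. So case (b) occurs on the level $\bar h_n$, a contradiction.

The accumulation points of $E$ thus form an open and closed subset of $(\mu,\infty)$. This subset is bounded, so it is empty. Hence \emph{$E$ has finitely many points in each half-line $[\mu+\delta,\infty)$}.

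Analytic dependence on a parameter has been used to obtain splitting outside a discrete set by Moser~\cite{Mos73} in the Sitnikov problem, and by Xia~\cite{Xia} in the restricted three-body problem. Similar alternatives for invariant curves of twist maps filled with periodic points are proved in~\cite{AMS,FS}. In the present problem, Lemma~\ref{comp} is what prevents the transit time along a doubled separatrix from growing without bound, which would stop the continuation. The strict inequality $A_1>A_3$ is essential for the conclusion, as the integrable Kovalevskaya top $A_1=A_3=2A_2$ shows.

\section{Asymptotic surfaces and routes of motion}\label{sec5}

Fix $h>\mu$ outside $E$, and a minimal orbit $\Gamma$. Its images under the group generated by $\sigma_1,\sigma_2$ are four orbits $\Gamma_{j,z}$, where $j=1,2$ and $z=\pm1$. The orbit $\Gamma_{j,z}$ goes from $T_j$ to $T_{3-j}$, and $\operatorname{sign}M_1=z$ along it. On each of them the asymptotic surfaces have a crossing of odd order.

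The return map $\Phi$ of the section $g=0$ near $T_1$ is analytic and preserves area. By Moser's theorem~\cite{Mos56}, there are analytic coordinates near its hyperbolic fixed point in which
\begin{equation}\label{nf}
\Phi(\xi,\zeta)=\left(\Lambda(y)\,\xi,\ \Lambda(y)^{-1}\zeta\right),\qquad y=\xi\zeta .
\end{equation}
Here $\Lambda(y)$ is analytic, and $\Lambda(y)\ge\Lambda_0>1$ in every sufficiently small square $|\xi|,|\zeta|\le\varrho$. We transfer these coordinates to $T_2$ by $\sigma_2$.

\subsection{Transversal intersections}\label{trans}
The passage from finite contact to transversality goes back to Conley~\cite{Con} and Churchill and Rod~\cite{CR}. We include the short argument.

Let an analytic arc $C_1$ cross the axis $\xi=0$ with odd order at $(0,\zeta_0)$. Let an analytic arc $C_2$ cross the axis $\zeta=0$ with odd order at $(\xi_0,0)$, where $\xi_0\zeta_0\ne0$. Keep the halves of the arcs on which $y$ has the sign of $\xi_0\zeta_0$. They are given by $\zeta=\zeta_0e^{\varphi_1(y)}$ and $\xi=\xi_0e^{\varphi_2(y)}$, where $\varphi_1,\varphi_2$ are convergent series in fractional powers of $|y|$ without constant terms.

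In the coordinates $(y,\ln|\xi|)$, both $\Phi^nC_1$ and $C_2$ are graphs over $y$. Their difference is
$$
R_n(y)=\ln|y|+n\ln\Lambda(y)-\ln|\xi_0\zeta_0|-\varphi_1(y)-\varphi_2(y).
$$
This function tends to $-\infty$ as $y\to0$, and for large $n$ it is positive at $|y|=2|\xi_0\zeta_0|\Lambda_0^{-n}$. At a zero between these points, $y\,dR_n/dy=1+O(n|y|)+o(1)\ne0$. So $\Phi^nC_1$ meets $C_2$ transversally for every large $n$.

Apply this near $T_2$ to the traces of $S_1^-$ along $\Gamma_{1,1}$ and of $S_1^+$ along $\Gamma_{2,1}$. We obtain a transversal homoclinic orbit to $T_1$. By the Smale--Birkhoff theorem the flow has a horseshoe, and hence positive topological entropy. A transversal homoclinic orbit also excludes nonconstant analytic integrals on $\Sigma_h$~\cite[Ch.~III]{Mos73}.

Now apply the argument near $T_1$, to the trace of $S_1^-$ along this homoclinic orbit and the trace of $S_2^+$ along $\Gamma_{1,1}$. As $n$ varies, we get infinitely many transversal orbits in $S_1^-\cap S_2^+$. The symmetry $\sigma_2$ gives the same for $S_2^-\cap S_1^+$. This proves (ii).

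\subsection{Arbitrary routes}\label{routes}
On $\Gamma_{j,z}$ choose a point $(\xi_{j,z},0)$ inside the square at $T_j$, and a later point inside the square at $T_{3-j}$. The flow defines a transition map $(X_{j,z},Z_{j,z})$ between their neighborhoods. The function $X_{j,z}(\xi,0)$ changes sign at $\xi_{j,z}$. So there is an arbitrarily small rectangle
$$
B_{j,z}=\{|\xi-\xi_{j,z}|\le b_1,\ |\zeta|\le b_2\}
$$
on whose two vertical sides $X_{j,z}$ is nonzero and has opposite signs.

For large $n$ and $|\zeta|,|\bar\xi|\le\varrho$, the equation $y\Lambda(y)^n=\zeta\bar\xi$ has a unique solution with $|y|\le\varrho^2\Lambda_0^{-n}$, and it is continuous in $(\zeta,\bar\xi)$. Indeed, on this interval the left side is increasing and covers $[-\varrho^2,\varrho^2]$. By \eqref{nf}, $\Phi^n$ takes $(\bar\xi\Lambda(y)^{-n},\zeta)$ to $(\bar\xi,\zeta\Lambda(y)^{-n})$ without leaving the square.

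Prescribe signs $z_i$ and integers $n_i\ge n_0$. Let $j_i$ alternate between $1$ and $2$, and abbreviate the index $(j_i,z_i)$ to $i$. Points $(\xi_i,\zeta_i)\in B_i$ belong to one orbit, which makes $n_i$ turns after the $i$th passage, if
\begin{equation}\label{chain}
X_i(\xi_i,\zeta_i)-\xi_{i+1}\Lambda(y_i)^{-n_i}=0,\qquad \zeta_{i+1}-Z_i(\xi_i,\zeta_i)\Lambda(y_i)^{-n_i}=0 .
\end{equation}
Here $y_i$ is the solution of $y\Lambda(y)^{n_i}=Z_i(\xi_i,\zeta_i)\,\xi_{i+1}$.

The subtracted terms are at most $\varrho\Lambda_0^{-n_0}$ in modulus. For large $n_0$, the first expression in \eqref{chain} therefore has opposite signs on the faces $\xi_i=\xi_{j_i,z_i}\pm b_1$. The second has opposite signs on the faces $\zeta_{i+1}=\pm b_2$. For sequences of even period, the Poincar\'e--Miranda theorem gives a periodic solution of \eqref{chain}. Arbitrary sequences follow by periodic approximation and compactness. Thus \emph{every binary route along the orbits $\Gamma_{j,z}$ is realized, with arbitrary numbers $n_i\ge n_0$ of intermediate pendulum turns}.

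\subsection{Neighboring bodies}
We prove (iii). In the scaled system the parameter $\varepsilon=\mu/h$ runs over the compact interval $[0,\mu/(\mu+\delta)]$. For all bodies close to the given one, $T_1$ and $T_2$ continue to hyperbolic orbits that depend analytically on $\varepsilon$ and on the body. The reversal $\bM\mapsto-\bM$ interchanges them. So they have equal Maupertuis actions, that is, equal integrals of the Liouville form of $\{\bM\cdot\bg=0,\ |\bg|=1\}\cong T^*S^2$.

The construction of a horseshoe in Section~\ref{trans} needs only one crossing of odd order in each direction. By compactness, it suffices to find these crossings for all but finitely many $\varepsilon$ near each value $\varepsilon_*$, and for all bodies in a neighborhood that may depend on $\varepsilon_*$. We consider the direction from $T_1$ to $T_2$; the other is treated identically.

If $\varepsilon_*>0$ corresponds to $h\notin E$, the splitting function changes sign. This property persists, and an analytic function that changes sign has a zero of odd order.

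Otherwise the separatrix of the given body is doubled at $\varepsilon_*$. Choose a closed analytic curve on $W$ transversal to the flow: a low level line of $U^-$ if $\varepsilon_*>0$, and the line $M_3=0$ if $\varepsilon_*=0$. It reaches the local stable manifold of $T_2$ in bounded time. Draw an analytic annulus through it, also transversal to the flow. For nearby parameters, $S_1^-$ and $S_2^+$ cut this annulus in two closed curves. Their difference is an analytic function $\mathcal D(\tau,\varepsilon)$ of an angle $\tau$ and of $\varepsilon$, which depends continuously on the body.

Both surfaces are Lagrangian. So the signed area between the curves equals the difference of the actions of $T_1$ and $T_2$, which is zero. Hence $\mathcal D(\cdot,\varepsilon)$ either changes sign or vanishes identically. For the given body, Section~\ref{sec4} shows that it does not vanish identically at some $\varepsilon$ near $\varepsilon_*$. The same holds at that $\varepsilon$ for all nearby bodies. By analyticity, for each of them $\mathcal D(\cdot,\varepsilon)\equiv0$ for only finitely many $\varepsilon$ in a fixed compact neighborhood of $\varepsilon_*$. This proves (iii).

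\section{Precession in the fixed space}\label{sec6}

Since $\bM\cdot\bg=0$, the angular momentum stays horizontal. Let $\theta_3$ be its azimuth. In the fixed space the derivative of $\bM$ is $\mu\,\bg\times{\bf r}$, and therefore
\begin{equation}\label{prec}
\dot\theta_3=\frac{\mu\,\bg\cdot\left(\bM\times(\bg\times{\bf r})\right)}{G^2}=\frac{\mu M_1}{G^2}.
\end{equation}
For every $h>\mu$, Lemma~\ref{exist} gives a minimal orbit $\Gamma$. On it $M_1=\rho\sin l$ is positive and decays exponentially at both ends. Thus $\theta_3$ is strictly increasing, with the finite increment
$$
\Delta=\mu\int_\Gamma\frac{M_1}{G^2}\,dt>0 .
$$
The symmetries give the increment $z\Delta$ along $\Gamma_{j,z}$. Together with Section~\ref{pend}, this proves (i). Evaluating the same integral on the Euler separatrix \eqref{euler} gives
$$
\frac{\pi\mu a_3}{2h\sqrt{(a_2-a_1)(a_3-a_1)}},
$$
which is the first-order increment found in~\cite{Gash}.

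Now let $h\notin E$, and take a solution constructed in Section~\ref{routes}. During a turn that starts at a point $(\xi,\zeta)$ of the square, $|M_1|\le C(|\xi|+|\zeta|)$. By \eqref{nf}, $|\xi|$ grows and $|\zeta|$ decreases by a factor of at least $\Lambda_0$ at each turn. Summing two geometric series in \eqref{prec}, we see that the total variation of $\theta_3$ during one stay near $T_j$ is at most $C_1\varrho$. The constant $C_1$ does not depend on $\varrho$ or on the length of the stay. The same bound holds for the two tails of $\Gamma_{j,z}$.

Choose $\varrho$ so that $C_1\varrho<\delta/4$. Then choose the rectangles $B_{j,z}$ so small that the increment of $\theta_3$ during a transition differs by less than $\delta/4$ from its increment on the corresponding arc of $\Gamma_{j,z}$. Between the moments when the solution visits $B_i$ and $B_{i+1}$, the angle $\theta_3$ then changes by an amount within $\delta$ of $z_i\Delta$. This proves (iv) and completes the proof of the theorem.

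In particular, take $\delta<\Delta$ and $n_i=n_0$. Constant sequences $z_i$ give motions in which $\bM$ revolves about the vertical, in either direction, at a mean rate bounded away from zero, although its vertical component is zero. Sequences made of alternating blocks of rapidly growing length give motions with $\limsup\theta_3=+\infty$ and $\liminf\theta_3=-\infty$ as $t\to+\infty$. All these motions coexist on every level $h>\mu$ outside the discrete set $E$.

\end{document}
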